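\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rank}{\mathcal{W}}
\newcommand{\hy}{\hat y}
\newcommand{\nt}{{\bowtie}}
\newcommand{\TW}{\mathrm{TW}}

\title[Cluster Expansions from a Single Determinant]{Cluster Expansions: T-walks and Labeled Posets from a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $T$-walk and labeled poset expansion formulas of Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m for surface cluster algebras with principal coefficients. Up to a sign and a monomial in the coefficients, every cluster variable is a $2$ by $2$ determinant, with one column for each end of its tagged arc. The Pl\"ucker relation expands this determinant into $T$-walks, and positivity shows that the unknown factor is $1$. The proof covers notched arcs, self-folded triangles and closed surfaces. It uses no earlier expansion formula, no hyperbolic geometry and no laminations.
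\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generators of a cluster algebra \cite{FZ02} are defined by a recursion, and a basic problem is to write them explicitly in terms of the initial data. For the algebra of a marked surface \cite{FST08,FT18}, the initial data is a triangulation $T$ and the generators $x_\gamma$ are indexed by tagged arcs. One then wants to read $x_\gamma$ off the way $\gamma$ meets $T$.

On unpunctured surfaces this was done with $T$-paths \cite{ST09,S10} and with perfect matchings \cite{MS10}; $T$-paths for the once-punctured disk are in \cite{GM15}. Musiker, Schiffler and Williams \cite{MSW11} treated punctured surfaces with snake graphs, and Wilson \cite{W20} recast their formulas for notched arcs in terms of loop graphs. Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{OY} then gave the two formulas that we reprove here. In both, $\gamma$ may be plain, singly notched, doubly notched or closed. The first is recalled in Section~\ref{sec:walks}.

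\medskip
{\bf Theorem~\ref{thm:walks}.} The expansion of $x_\gamma$ is a sum over the $T$-walks of $\gamma$:
\[x_\gamma=\sum_{\tau\in\TW(\gamma)}x(\tau)y(\tau).\]

The second, recalled in Section~\ref{sec:posets}, uses the order ideals of a labeled poset $P_\gamma$.

\medskip
{\bf Theorem~\ref{thm:posets}.} If $T_0$ is the minimal $T$-walk and $\rank(P_\gamma;w)$ is the weighted sum of the ideals, then
\[x_\gamma=x(T_0)\,\rank(P_\gamma;w).\]

The proof in \cite{OY} translates the matching formulas of \cite{MSW11,W20}, so it rests on the long proofs in those papers, which leave out doubly notched arcs on twice-punctured closed surfaces. The recent extension to orbifolds \cite{BKKOY} also goes through loop graphs. Pilaud, Reading and Schroll \cite{PRS23} gave an independent proof of the poset formula for all tagged arcs, the simplest one known to us. They establish exchange relations for posets and shear coordinates, lift a hyperbolic metric to a cover of part of the surface, and induct on the size of the poset. The coefficients are controlled by the opened surfaces and tropical lambda lengths of \cite{FT18}.

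Our proof, in Section~\ref{sec:det}, does not keep track of coefficients. We put a vector at each vertex of the universal cover, prescribing cross-ratios exactly but determinants only up to signed monomials in the $y$'s. This condition survives flips, and it also survives a change of tags, which replaces the vector at a puncture by a second vector read off the monodromy. Hence $x_\gamma$ is one determinant, up to a signed monomial. Applying the Pl\"ucker relation once for each crossing produces the $T$-walks. Finally, the monomial is $1$ because neither side is divisible by any $y_e$.

Several ingredients are borrowed. Describing arcs by determinants and cross-ratios goes back to Penner \cite{P87} and Fock and Goncharov \cite{FG06}. Musiker and Williams \cite{MW13} gave matrix formulas with principal coefficients for plain arcs and closed curves. Passing to the second eigenline at a puncture is the ``pop'' of \cite[Section 5.8]{GMN13}, and the cross-ratio half of our Lemma~\ref{lem:tag} is essentially \cite[Lemma 9.6]{AB20}. When all $y_e=1$, our second vector is the first one rescaled by the length of a horocycle, as in \cite{FT18,GS18}. Fixing the curve and flipping the triangulation is also the strategy of \cite{GLW23}. What we add is the observation that working modulo monomials makes these ingredients sufficient for all tagged arcs with principal coefficients.

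Self-folded triangles are allowed throughout. Section~\ref{sec:along} treats the remaining notched arcs, those that run along an arc of $T$. The appendix carries out the determinant calculation in an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surface cluster algebras}

Let $(S,M)$ be a connected oriented marked surface. As usual, it is not a sphere with at most three punctures, a monogon with at most one puncture, or an unpunctured bigon or triangle. We use the language of \cite{FST08}. For a tagged arc $\gamma$ and a puncture $p$, let $\gamma^{(p)}$ be the result of changing all tags of $\gamma$ at $p$.

A self-folded triangle consists of a \emph{radius} $r$, ending at an enclosed puncture $p$, and a \emph{noose} $\ell$ around it. An ideal triangulation is regarded as a tagged one by letting $\ell$ stand for $r^{(p)}$. Let $\nu(i,j)$ be the number of times that $i$ follows $j$ counterclockwise among the sides of a triangle. The exchange matrix is
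\[b_{ij}=\nu(\pi i,\pi j)-\nu(\pi j,\pi i),\]
where $\pi$ sends each radius to its noose and fixes the other arcs. We need only the following foundational facts, the last of which defines $x_\gamma$.

\begin{thm}[{\cite[Sections 3, 7, 9]{FST08}, \cite[Section 6]{FT18}}]\label{thm:basic}\leavevmode
\begin{enumerate}
\item Every set of pairwise noncrossing arcs extends to an ideal triangulation. Any two ideal triangulations are connected by flips of arcs other than radii.
\item The map $\gamma\mapsto\gamma^{(p)}$ preserves tagged triangulations and their exchange matrices.
\item In the cluster algebra of a tagged triangulation, the cluster variables $x_\gamma$ are indexed by tagged arcs and the seeds by tagged triangulations, and flips correspond to mutations. (On a closed surface with one puncture, only arcs tagged like the initial ones occur.)
\end{enumerate}
\end{thm}

We call a family of seeds indexed as in (3) a \emph{pattern}. By (2), relabeling a pattern along $\gamma\mapsto\gamma^{(p)}$ gives another pattern. In particular, we may assume that the initial triangulation $T$ is ideal. We take principal coefficients at $T$. Thus all coefficients lie in the tropical semifield $(\mathbb P,\oplus)$ of Laurent monomials in the initial $y_e$, and all cluster variables lie in the field $K$ of rational functions in the initial $x_e$ and $y_e$.

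In any seed put $\hy_j=y_j\prod_i x_i^{b_{ij}}$, and write $[b]_+=\max(b,0)$. By the exchange relation and \cite[Proposition 3.9]{FZ07}, the mutation replacing $k$ by $k'$ satisfies
\begin{equation}\label{eq:mut}
x_kx_{k'}=\frac{1+\hy_k}{1\oplus y_k}\prod_i x_i^{[b_{ki}]_+},\qquad
\hy'_{k'}=\frac1{\hy_k},\qquad
\hy'_j=\hy_j\,(1+\hy_k)^{[b_{jk}]_+}\Big(\frac{\hy_k}{1+\hy_k}\Big)^{[b_{kj}]_+}.
\end{equation}

In the seed of an ideal triangulation we set
\[\lambda_e=x_e,\qquad y(e)=y_e,\qquad w_e=\hy_e,\]
with the following exceptions for a radius $r$ and its noose $\ell$:
\[\lambda_\ell=x_rx_{r^{(p)}},\qquad y(r)=y_r/y_\ell,\qquad w_r=\hy_r/\hy_\ell.\]
Boundary segments have $\lambda=1$. (To keep a variable on a boundary segment, glue a triangle to it, so that it becomes an arc that is never flipped.)

\subsection{The universal cover}\label{subsec:cover}

An ideal triangulation lifts to the universal cover of $S\setminus M$. There every triangle has three distinct vertices, and the dual graph is a tree. The \emph{vertices} can be identified with the components of the preimages of small punctured neighborhoods of the marked points, so they do not depend on the triangulation. Edges inherit $\lambda_e$, $y(e)$ and $w_e$ from their images.

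The \emph{quadrilateral} $abcd$ of an interior edge $e=ac$ is the union of its two triangles, with the vertices listed counterclockwise. We have
\begin{equation}\label{eq:w}
w_e=y(e)\,\frac{\lambda_{ab}\lambda_{cd}}{\lambda_{bc}\lambda_{da}},
\end{equation}
which is the label used in \cite{OY}. If $e$ is not a radius, this is the definition of $b_{ij}$; for a noose, the two copies of its radius cancel. For a radius, the columns $r$ and $\ell$ of the exchange matrix agree and the sides are $r,\ell,\ell,r$, so both sides of \eqref{eq:w} equal $y(r)$.

Let $a$ be a vertex over a puncture at which $m$ ends of arcs meet. We list the neighbors of $a$ counterclockwise as $a_j$, $j\in\mathbb Z$. There is a deck transformation $g_a$, independent of the triangulation, that fixes $a$ and sends each $a_j$ to $a_{j+m}$. Let $\sigma_j$ be the \emph{spoke} $aa_j$. Its quadrilateral is $a\,a_{j-1}a_ja_{j+1}$, so \eqref{eq:w} becomes
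\begin{equation}\label{eq:theta}
w_{\sigma_j}=y(\sigma_j)\,\frac{\theta_j}{\theta_{j-1}},\qquad\text{where }\ \theta_j=\frac{\lambda_{a_ja_{j+1}}}{\lambda_{\sigma_j}\lambda_{\sigma_{j+1}}}.
\end{equation}

\section{Expansions via T-walks}\label{sec:walks}

Let $\gamma$ be a tagged arc whose underlying arc is not in $T$, drawn with as few crossings as possible. Lift it to a curve from a vertex $a$ to a vertex $a'$. The lift passes through triangles $\triangle_0,\dots,\triangle_n$ and crosses edges $e_1,\dots,e_n$. Let $L_i$ and $R_i$ be the endpoints of $e_i$ on its left and on its right.

Given $\vec v\in\{0,1\}^n$, direct $e_i$ from $R_i$ to $L_i$ if $v_i=0$, and from $L_i$ to $R_i$ if $v_i=1$. Call its start $s_i$ and its end $t_i$, and put $t_0=a$ and $s_{n+1}=a'$. At notched ends we number the neighbors so that $\triangle_0=aa_0a_1$ and $\triangle_n=a'a'_0a'_1$. Then
\begin{equation}\label{eq:ends}
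s_1=a_{v_1},\qquad t_n=a'_{v_n}.
\end{equation}

\begin{defn}\label{def:walk}
Suppose that $t_i\neq s_{i+1}$ for all $i$, and let $\beta_i$ be the side of $\triangle_i$ from $t_i$ to $s_{i+1}$. If $\gamma$ is plain, the concatenation $\tau=(\beta_0,e_1,\beta_1,\dots,e_n,\beta_n)$ is a \emph{$T$-walk} of $\gamma$, with weights
\[x(\tau)=\frac{\prod_i\lambda_{\beta_i}}{\prod_i\lambda_{e_i}},\qquad y(\tau)=\prod_{v_i=1}y(e_i).\]
If $\gamma$ is notched at $a$, a $T$-walk begins with an additional tour $a\to a_{j+1}\to a_j\to a$, for any $j$ with $v_1\le j\le v_1+m-1$. The tour multiplies $x(\tau)$ by $\theta_j$ and $y(\tau)$ by $y(\sigma_1)\cdots y(\sigma_j)$. A notch at $a'$ adds a final tour in the same way, with $v_n$ in place of $v_1$. The set of $T$-walks is $\TW(\gamma)$. The \emph{minimal} $T$-walk $T_0$ has $\vec v=\vec 0$, and $j=0$ at each notch.
\end{defn}

We also allow $\gamma$ to be a closed curve without contractible kinks that cannot be contracted to a point or a puncture. Its lift crosses a periodic strip of triangles, with $n$ crossings per period. We then take $\vec v$ periodic and form the products over one period.

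\begin{remark}
In \cite{OY} a notch is resolved into a hook, as in \cite{W20}. Let the hook cross $\sigma_m,\dots,\sigma_1$ before $e_1$, with direction $1$ exactly on $\sigma_1,\dots,\sigma_j$. For $j<m$, the walk along the hook and our walk differ only by steps that follow a spoke and come straight back, and the $x$-weights of such steps cancel. In particular, $x(T_0)$ is the same. For $j=m$, the first step has to take the closing of the hook into account. Definition~\ref{def:walk} spells out the convention under which the weighted bijection with ideals stated in \cite{OY} holds.
\end{remark}

\begin{thm}\label{thm:walks}
Let $\gamma$ be a plain, singly notched or doubly notched arc, or a closed curve, as above. Then
\[x_\gamma=\sum_{\tau\in\TW(\gamma)}x(\tau)y(\tau).\]
\end{thm}

The proof is given in Subsection~\ref{subsec:closed} for closed curves and in Subsection~\ref{subsec:proof} for arcs.

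\begin{example}\label{ex:run}
Take a disk with boundary points $A,B,C$ in counterclockwise order and one puncture $p$. Let $T$ consist of $1=pA$, $2=pB$ and the arc $3$ from $A$ to $B$ that separates $p$ from $C$. Let $\gamma$ run from $p$ to $C$, notched at $p$. The two plain walks have weights $x_2/x_3$ and $y_3x_1/x_3$. Also $\theta_0=\theta_2=x_3/(x_1x_2)$ and $\theta_1=1/(x_1x_2)$. So
\[x_\gamma=\frac{x_2}{x_3}(\theta_0+\theta_1y_1)+\frac{y_3x_1}{x_3}(\theta_1y_1+\theta_2y_1y_2)
=\frac1{x_1}+\frac{y_1}{x_1x_3}+\frac{y_1y_3}{x_2x_3}+\frac{y_1y_2y_3}{x_2}.\]
Mutating at $1$, $3$, $2$ in turn gives the same answer.
\end{example}

\section{Expansions via labeled posets}\label{sec:posets}

For a poset $P$ labeled by arcs of $T$, put $\rank(P;w)=\sum_I w(I)$, where $I$ runs over the order ideals and $w(I)=\prod_{e\in I}w_e$.

\begin{defn}
The poset $P_\gamma$ has elements $e_1,\dots,e_n$, with $e_i\succeq e_{i+1}$ if $R_i=R_{i+1}$ and $e_i\preceq e_{i+1}$ if $L_i=L_{i+1}$. Indices are taken modulo $n$ if $\gamma$ is closed. A notch at $a$ adds a chain of new elements $\sigma_1\preceq\dots\preceq\sigma_m$ and the relations $\sigma_1\preceq e_1\preceq\sigma_m$. A notch at $a'$ attaches a second chain to $e_n$ in the same way.
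\end{defn}

If $m=1$, the elements $\sigma_1$ and $e_1$ lie below each other. Such elements belong to the same ideals. They may be merged, multiplying their weights, but we keep them apart.

\begin{thm}\label{thm:posets}
For $\gamma$ as in Theorem~\ref{thm:walks}, we have $x_\gamma=x(T_0)\,\rank(P_\gamma;w)$.
\end{thm}

In Example~\ref{ex:run}, the poset is the chain $1\preceq3\preceq2$, with $w_1=y_1/x_3$, $w_3=y_3x_1/x_2$ and $w_2=y_2x_3$, and $x(T_0)=1/x_1$.

\subsection{Bijection to T-walks}

The two theorems are equivalent by the following bijection from \cite{OY}. We include its proof.

\begin{lemma}\label{lem:bij}
Send a $T$-walk $\tau$ to the set $I$ consisting of the $e_i$ with $v_i=1$ and, at each notch, of $\sigma_1,\dots,\sigma_j$. This is a bijection onto the ideals of $P_\gamma$, and $x(\tau)y(\tau)=x(T_0)\,w(I)$.
\end{lemma}

\begin{proof}
If $R_i=R_{i+1}$, then $t_i=s_{i+1}$ exactly when $(v_i,v_{i+1})=(1,0)$. If $L_i=L_{i+1}$, this happens exactly when $(v_i,v_{i+1})=(0,1)$. These are the choices that an ideal must avoid. The bounds $v_1\le j\le v_1+m-1$ express $\sigma_1\preceq e_1\preceq\sigma_m$. So the map is a bijection.

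By \eqref{eq:theta} a tour has total weight $\theta_0w_{\sigma_1}\cdots w_{\sigma_j}$, so for the weights we may assume there are no notches. Then $\preceq$ is antisymmetric, since our closed curves turn both left and right. Hence every ideal can be built from $\varnothing$ one element at a time. Suppose that $I$ and $I\sqcup\{e_i\}$ are both ideals. Then $t_{i-1}$ and $s_{i+1}$ differ from both $L_i$ and $R_i$, so
\begin{equation}\label{eq:quad}
R_i\,s_{i+1}\,L_i\,t_{i-1}\quad\text{is the quadrilateral of }e_i.
\end{equation}
Adding $e_i$ replaces the steps $t_{i-1}R_i$ and $L_is_{i+1}$ by $t_{i-1}L_i$ and $R_is_{i+1}$. By \eqref{eq:w}, this multiplies $x(\tau)y(\tau)$ by $w_{e_i}$.
\end{proof}

\subsection{Closed curves}\label{subsec:closed}

A closed curve has no cluster variable. Instead $x_\gamma$ is \emph{defined} \cite{MSW13,MW13} as $\sum x(\mathcal M)y(\mathcal M)/\prod_i\lambda_{e_i}$, summed over the good matchings $\mathcal M$ of a band graph. So we only have to unwind this definition, as is done for arcs in \cite{MS10}.

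The tile $G_i$ is the boundary of the quadrilateral of $e_i$. The band graph is obtained by gluing $G_i$ to $G_{i+1}$ along the third side of $\triangle_i$, for $i$ modulo $n$. A perfect matching is \emph{good} if it contains the edge gluing $G_n$ to $G_1$, or matches both ends of that edge on the same side of it. Its weight $x(\mathcal M)$ is the product of the $\lambda$'s of its edges. Its height $y(\mathcal M)$ is the product of the $y(e_i)$ over the tiles enclosed by its symmetric difference with the minimal matching.

The vertices of the band graph fall into $n$ disjoint layers, where layer $i$ consists of the copies of $L_i$ and $R_i$ in $G_i$. Three edges lead from layer $i$ to layer $i+1$: the glued edge, the copy of $e_{i+1}$ in $G_i$, and the copy of $e_i$ in $G_{i+1}$. These are the three possible choices of $\beta_i$. If a perfect matching uses $k_i$ of them, then $k_{i-1}+k_i=2$. If $k_n$ is $0$ or $2$, the ends of the edge gluing $G_n$ to $G_1$ are matched on opposite sides of it, while if $k_n=1$ the matching is good.

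So the good matchings are those with all $k_i=1$, that is, the sets $\{\beta_1,\dots,\beta_n\}$ coming from $T$-walks. The walk $T_0$ uses only unglued edges that follow the diagonal of their tile clockwise, so it gives the minimal matching. By \eqref{eq:quad}, adding $e_i$ to the ideal changes the matching by the four edges of $G_i$. Therefore $y(\mathcal M)=y(\tau)$, and both theorems hold for closed curves. \qed

\begin{remark}
A snake graph has two more layers, $\{a\}$ and $\{a'\}$, which force all $k_i=1$. So the same argument covers self-crossing plain arcs, when their expansion is defined by the snake graph formula.
\end{remark}

\section{Expansions via determinants}\label{sec:det}

For $f,f'\in K^\times$ we write $f\doteq f'$ if $f/f'\in\pm\mathbb P$. For $\xi,\eta\in K^2$ we write $[\xi,\eta]=\det(\xi,\eta)$. We will attach a vector $z_a\in K^2$ to every vertex $a$, and abbreviate $z_a$ to $a$ inside brackets. Any four vectors satisfy the Pl\"ucker relation
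\begin{equation}\label{eq:pl}
[a,c][b,d]=[a,b][c,d]+[b,c][a,d].
\end{equation}
In the first two subsections the pattern is arbitrary, with coefficients in $\mathbb P$, and $\lambda_e$ and $w_e$ are taken in the seed of the ideal triangulation at hand.

\subsection{Plain ends}

\begin{defn}
A family $z=(z_a)$ is \emph{adapted} to an ideal triangulation if
\begin{itemize}
\item[(A1)] $[a,b]\doteq\lambda_{ab}$ for every edge $ab$;
\item[(A2)] for every interior edge $e=ac$ with quadrilateral $abcd$, the \emph{cross-ratio} $\dfrac{[a,b][c,d]}{[b,c][a,d]}$ equals $w_e$.
\end{itemize}
\end{defn}

The cross-ratio depends only on the four lines spanned by the vectors, and it is the same for $abcd$ and $cdab$.

\begin{lemma}\label{lem:flip}
Adapted families exist. A family adapted to one ideal triangulation is adapted to all of them.
\end{lemma}

\begin{proof}
A vector can be specified by its brackets with a basis. So we can choose three vectors satisfying (A1) on one triangle, and then move outwards along the dual tree. On passing from $abc$ to $acd$, prescribe $[a,d]=\lambda_{ad}$ and let $[c,d]$ be given by (A2). Then $[c,d]\doteq\lambda_{cd}$ by \eqref{eq:w}. This proves existence.

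By Theorem~\ref{thm:basic}(1) it remains to consider one flip $k\mapsto k'$; neither arc is a radius. In the cover, each quadrilateral $abcd$ over $k$ has its diagonal $ac$ replaced by $bd$. Put $w=w_k=\hy_k$. By \eqref{eq:pl},
\[[a,c][b,d]=(1+w)[b,c][a,d].\]
The cross-ratio at $bd$ is $1/w=w'_{k'}$. In the quadrilateral of $ab$ the vertex $c$ is replaced by $d$, and in that of $bc$ the vertex $a$ is replaced by $d$. This multiplies their cross-ratios by
\[\frac{[a,c][b,d]}{[b,c][a,d]}=1+w\qquad\text{and}\qquad\frac{[a,b][c,d]}{[a,c][b,d]}=\frac{w}{1+w}\]
respectively. The same holds for $cd$ and $da$. So (A1) and (A2) after the flip amount to
\begin{equation}\label{eq:need}
\lambda_k\lambda_{k'}\doteq(1+w)\lambda_{bc}\lambda_{da},\qquad
w'_j=w_j\,(1+w)^{\nu(j,k)}\Big(\frac{w}{1+w}\Big)^{\nu(k,j)}\quad(j\neq k).
\end{equation}

Suppose first that no two adjacent sides of $abcd$ lie over the same arc. Then no side is a radius, and the flip neither creates nor destroys a self-folded triangle. Moreover $\nu(j,k)=[b_{jk}]_+$ and $\nu(k,j)=[b_{kj}]_+$ whenever $j$ is not a radius. So \eqref{eq:need} is \eqref{eq:mut}. For a radius $r$ it says $w'_r=w_r$, which holds because $b_{kr}=b_{k\ell}$.

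Suppose now that two adjacent sides lie over one arc $r$. Then $r$ is a radius in exactly one of the two triangulations, with noose $k$ or $k'$. The other two sides are not glued to each other, since the surface is not a thrice-punctured sphere. So the previous paragraph still applies to every $j\ne r$. We have $\nu(r,k)=\nu(k,r)=1$ and $b_{kr}=0$. Hence the first relation in \eqref{eq:need} is the exchange relation multiplied by $x_r$. The second one, for $j=r$, reads $w'_r=w_rw$. As $\hy'_r=\hy_r$, both sides equal $\hy_r$ if the noose is $k$, and both equal $\hy_r\hy_k$ if the noose is $k'$.
\end{proof}

\subsection{Notched ends}

Let $z$ be adapted and let $a$ lie over a puncture. Choose $N\in GL_2(K)$ sending the line $Kz_b$ to $Kz_{g_ab}$ for the three vertices $b$ of some triangle. The map $g_a$ preserves the cross-ratios in (A2), and a line is determined by its cross-ratio with three distinct lines. So $N$ sends $Kz_b$ to $Kz_{g_ab}$ for every vertex $b$. In particular it fixes $Kz_a$. Scale $N$ to act as the identity on $K^2/Kz_a$. Then there is a unique vector $a^\nt\in K^2$ such that
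\begin{equation}\label{eq:N}
N\xi=\xi-[a^\nt,\xi]\,z_a\qquad\text{for all }\xi\in K^2.
\end{equation}
It does not depend on the triangle or the triangulation used.

\begin{lemma}\label{lem:notch}
In any ideal triangulation, put $\delta_j=\dfrac{[a_j,a_{j+1}]}{[a,a_j][a,a_{j+1}]}$. Then $\delta_j\doteq\theta_j$ and $\delta_j=w_{\sigma_j}\delta_{j-1}$, and
\[[a^\nt,a_j]=[a,a_j]\,(\delta_j+\dots+\delta_{j+m-1}),\qquad [a^\nt,a]=1-w_{\sigma_1}\cdots w_{\sigma_m}.\]
\end{lemma}

\begin{proof}
The first two claims are (A1) and (A2). The function $h(\xi,\eta)=[\xi,\eta]/([a,\xi][a,\eta])$ depends only on the lines of $\xi$ and $\eta$, and $h(\xi,\eta)+h(\eta,\zeta)=h(\xi,\zeta)$ by \eqref{eq:pl}. So for $\xi=z_{a_j}$ we get
\[\delta_j+\dots+\delta_{j+m-1}=h(\xi,N\xi)=[a^\nt,\xi]/[a,\xi],\]
using \eqref{eq:N}. Also $h(N\xi,N\eta)=\det(N)\,h(\xi,\eta)$, so $\delta_m/\delta_0=\det N=1-[a^\nt,a]$.
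\end{proof}

\begin{lemma}\label{lem:tag}
Let $p$ be a puncture that is not the only marked point. Form $z'$ from an adapted family $z$ by replacing $z_a$ with $a^\nt$ for every $a$ over $p$. Then $z'$ is adapted for the pattern relabeled along $\gamma\mapsto\gamma^{(p)}$. For $b$ over any other puncture, $z$ and $z'$ give the same vector $b^\nt$.
\end{lemma}

\begin{proof}
Join $p$ to another marked point by an arc $r$, draw its noose $\ell$ around $p$, and complete to an ideal triangulation. By Lemma~\ref{lem:flip} it suffices to check (A1) and (A2) there. The relabeling just exchanges $r$ and $r^{(p)}$. So the only prescribed values that change are
\[\lambda_r\mapsto\lambda_\ell/\lambda_r,\qquad w_\ell\mapsto w_\ell w_r,\qquad w_r\mapsto 1/w_r.\]
Here $m=1$, so by Lemma~\ref{lem:notch} the replacement multiplies $[a,a_j]$ by $\delta_j\doteq\lambda_\ell/\lambda_r^2$. It therefore multiplies the cross-ratio at $a_ja_{j+1}$, a lift of $\ell$, by $\delta_{j+1}/\delta_j=w_r$. It multiplies the cross-ratio at $aa_j$, a lift of $r$, by $\delta_{j-1}/\delta_{j+1}=w_r^{-2}$. No other edge or quadrilateral has a vertex over $p$, so $z'$ is adapted. For the last claim, construct $b^\nt$ from a triangle with no vertex over $p$, such as one just outside $\ell$.
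\end{proof}

\begin{prop}\label{prop:det}
Let $z$ be adapted, and let $x_\gamma$ be a cluster variable whose arc lifts to a curve from $a$ to $a'$. Put $\xi=z_a$ if $\gamma$ is plain at $a$ and $\xi=a^\nt$ if it is notched there. Define $\xi'$ at $a'$ in the same way. Then $x_\gamma\doteq[\xi,\xi']$.
\end{prop}

\begin{proof}
We induct on the number of notches, for all patterns at once. A plain arc lies in an ideal triangulation, where the claim is (A1). If $\gamma$ is notched at $p$, then $x_\gamma$ is the variable of $\gamma^{(p)}$ in the relabeled pattern, and $\gamma^{(p)}$ has fewer notches. By Lemma~\ref{lem:tag}, the family $z'$ is adapted for that pattern and assigns the same vectors $\xi,\xi'$ to the ends of $\gamma^{(p)}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:walks} and~\ref{thm:posets}}\label{subsec:proof}

We return to the initial triangulation $T$. The next lemma removes the unknown monomial; the property of cluster variables behind it is \cite[Proposition 5.2]{FZ07}.

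\begin{lemma}\label{lem:norm}
Let $\mu$ be a Laurent monomial in the initial cluster variables. Let $P$ be a labeled poset in which the elements labeled by any radius can be matched injectively to elements below them labeled by its noose. If $x_\gamma\doteq\mu\,\rank(P;w)$, then $x_\gamma=\mu\,\rank(P;w)$.
\end{lemma}

\begin{proof}
Consider quotients of nonzero polynomials with positive coefficients. Among these, the $y_e$-adic order of a sum is the minimum of the orders. Call such a quotient \emph{normalized} if its order is $0$ for every initial coefficient $y_e$. Two normalized elements related by $\doteq$ are equal. The two coefficients in an exchange relation are coprime monomials, so by induction every cluster variable is normalized. By hypothesis no $w(I)$ contains a negative power of any $y_e$, and $w(\varnothing)=1$. So $\mu\,\rank(P;w)$ is normalized too.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:walks} and~\ref{thm:posets} for arcs]
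By Lemma~\ref{lem:bij} it is enough to prove Theorem~\ref{thm:posets}. Fix an adapted family. For any edge $e$ and any vectors $\eta,\zeta$, relation \eqref{eq:pl} says
\[[\eta,\zeta]=\sum_{s\to t}\frac{[\eta,s][t,\zeta]}{[t,s]},\]
where the sum is over the two directions of $e$. Apply this to $e_1,\dots,e_n$ in turn. With Proposition~\ref{prop:det} we get
\begin{equation}\label{eq:main}
x_\gamma\doteq[\xi,\xi']=\sum_{\vec v\in\{0,1\}^n}\frac{[\xi,s_1][t_1,s_2]\cdots[t_{n-1},s_n][t_n,\xi']}{[t_1,s_1]\cdots[t_n,s_n]}.
\end{equation}
A term vanishes if $t_i=s_{i+1}$ for some $i$. So only the $\vec v$ that give $T$-walks contribute.

Let $\gamma$ be plain. The term of $\vec0$ is $\doteq x(T_0)$ by (A1). Adding $e_i$ to an ideal multiplies the term by
\[\frac{[R_i,s_{i+1}][L_i,t_{i-1}]}{[s_{i+1},L_i][R_i,t_{i-1}]},\]
which is exactly $w_{e_i}$ by \eqref{eq:quad} and (A2). Hence $x_\gamma\doteq x(T_0)\,\rank(P_\gamma;w)$.

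A notch at $a$ replaces $[a,s_1]$ by $[a^\nt,s_1]$ in \eqref{eq:main}. By \eqref{eq:ends} and Lemma~\ref{lem:notch}, this multiplies the term of $\vec v$ by
\[\delta_0\sum_{j=v_1}^{v_1+m-1}w_{\sigma_1}\cdots w_{\sigma_j}.\]
Here $\delta_0\doteq\theta_0$ is the factor that the notch contributes to $x(T_0)$, and the sum lists the ways of extending the ideal to the new chain. The same applies at $a'$. So $x_\gamma\doteq x(T_0)\,\rank(P_\gamma;w)$ for all taggings.

It remains to check the hypothesis of Lemma~\ref{lem:norm}. As $\gamma$ is simple and its crossings are minimal, each of its segments inside a noose $\ell$ either crosses $\ell,r,\ell$ in turn or joins $\ell$ to the enclosed puncture. In the first case the three lifted edges share a vertex, so they form a chain in $P_\gamma$ with $r$ in the middle. In the second case $r$ is not crossed, and a notch adds one element labeled $r$, which lies above that crossing of $\ell$. At any other notched end, the adjacent triangle $\triangle_0$ or $\triangle_n$ is therefore not self-folded. So each radius in the chain $\sigma_1,\dots,\sigma_m$ comes immediately after its noose. No element labeled by a noose has been used twice, and Lemma~\ref{lem:norm} finishes the proof.
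\end{proof}

\section{The case of arcs along the triangulation}\label{sec:along}

Suppose now that the underlying arc $e$ of $\gamma$ belongs to $T$. Lift $e$ to an edge $aa'$, and number the neighbors so that $a_0=a'$ and $a'_0=a$. Primes refer to the end $a'$. If $\gamma$ is plain, then $x_\gamma$ is an initial variable. In the other cases the same determinant gives the formulas of \cite{PRS23}.

\begin{thm}\leavevmode
\begin{enumerate}
\item If $\gamma$ is notched only at $a$, then $x_\gamma=\lambda_e\theta_0\,\rank(P_\gamma;w)$, where $P_\gamma$ is the chain $\sigma_1\preceq\dots\preceq\sigma_{m-1}$.
\item If $\gamma$ is notched at both ends, then $x_\gamma=\lambda_e^{-1}\,\rank(P_\gamma;w)$. Here $P_\gamma$ is formed from the chains $\sigma_0\preceq\dots\preceq\sigma_m$ and $\sigma'_0\preceq\dots\preceq\sigma'_{m'}$ by identifying their bottoms, identifying their tops, and adding $\sigma'_1\preceq\sigma_{m-1}$ and $\sigma_1\preceq\sigma'_{m'-1}$.
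\end{enumerate}
\end{thm}

\begin{proof}
Put $F=\sum_{j=0}^{m-1}w_{\sigma_1}\cdots w_{\sigma_j}$ and let $C$ be its last term. Define $F'$ and $C'$ likewise. Lemma~\ref{lem:notch} gives
\[[a^\nt,a']=[a,a']\,\delta_0F,\qquad[a^\nt,a]=1-w_eC.\]
With Proposition~\ref{prop:det}, the first identity proves (1) up to $\doteq$.

For (2), note that $[a,a']^2\delta_0\delta'_0$ is the cross-ratio of the quadrilateral $a\,a'_1\,a'\,a_1$, which is $w_e$. So \eqref{eq:pl} gives
\begin{align*}
[a,a'][a^\nt,a'^{\nt}]&=[a^\nt,a'][a,a'^{\nt}]+[a^\nt,a][a'^{\nt},a']\\
&=w_eFF'+(1-w_eC)(1-w_eC')\\
&=1+w_e(FF'-C-C')+w_e^2CC'.
\end{align*}
(The middle line is a form of the identity for doubly notched arcs in \cite[Section 12]{MSW11}.) The first and last terms are the weights of $\varnothing$ and of $P_\gamma$. Every other ideal is $\{\sigma_0,\dots,\sigma_j\}\cup\{\sigma'_0,\dots,\sigma'_{j'}\}$ with $0\le j<m$ and $0\le j'<m'$. The two added relations exclude exactly $(j,j')=(m-1,0)$ and $(0,m'-1)$. These pairs are distinct, since $m=m'=1$ is impossible. This accounts for the middle term and proves (2) up to $\doteq$.

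Finally we apply Lemma~\ref{lem:norm}. A radius $\sigma_j$ with $0<j<m$ lies above its noose $\sigma_{j-1}$, and $j-1>0$ because $e$ is not a noose. The same holds at $a'$. If $e$ is itself a radius in (2), say with $m=1$, then $\sigma_0$ and $\sigma_m$ lie above $\sigma'_1$ and $\sigma'_{m'-1}$ respectively, and these are the two ends of its noose.
\end{proof}

\appendix

\section{A Determinant Calculation}

In Example~\ref{ex:run}, the vertices $a,a_0,a_1,a'$ lie over $p,B,A,C$. An adapted family can be started with
\[z_a=(1,0),\quad z_{a_0}=(0,x_2),\quad z_{a_1}=\Big(-\frac{x_3}{x_2},\,x_1\Big),\quad z_{a'}=\Big(-\frac{y_3}{x_2},\,\frac{x_2+x_1y_3}{x_3}\Big).\]
The plain arc from $p$ to $C$ has the variable $[a,a']=(x_2+x_1y_3)/x_3$. Lemma~\ref{lem:notch} gives
\[a^\nt=\Big(\frac{x_3+y_1}{x_1x_2},\ y_1y_2-1\Big).\]
So for the notched arc we find, as before,
\[[a^\nt,a']=\frac{(x_3+y_1)(x_2+x_1y_3)}{x_1x_2x_3}+\frac{(y_1y_2-1)y_3}{x_2}
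=\frac1{x_1}+\frac{y_1}{x_1x_3}+\frac{y_1y_3}{x_2x_3}+\frac{y_1y_2y_3}{x_2}.\]

\end{document}
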